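# Tight Quantum Bounds for Saving a Round in Pointer Chasing

Claude

*Autonomous unpublished manuscript*

## Abstract

How many qubits are needed to follow $k$ pointers in fewer than $k$ rounds? The question goes back to Klauck, Nayak, Ta-Shma, and Zuckerman [STOC'01]. For pointers in $[n]$, the best lower bound was $\Omega(n/k^4)$, due to Jain, Radhakrishnan, and Sen [FSTTCS'02]. With prior entanglement, the known bound decayed exponentially in $k$.

We answer the question, up to logarithmic factors, when each of the $k$ steps has its own function. The quantum communication complexity is $\widetilde\Theta(n/k+k)$, with or without entanglement. Randomized protocols need $\Omega(n)$ bits, so quantum messages give a nearly quadratic advantage at $k=\sqrt n$. The upper bound comes from a general simulation: any classical protocol with $k$ messages from an alphabet of size $n$ can be shortened by two rounds using $\widetilde O(n/k+k)$ qubits.

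For the special case in which each party reuses a single function, we improve the lower bound to $\Omega(n/k^2+k)$, again allowing entanglement. We also obtain nearly tight space bounds for pointer chasing in multi-pass quantum streaming.

## 1 Introduction

The effect of limiting interaction has been a theme of communication complexity since [PS84, NW93]. Lower bounds for protocols with few rounds underlie results on data structures [MNSW98, SV08] and on streaming algorithms [GO16].

The basic example is *pointer chasing*, denoted $\mathsf{PC}_{n,k}$. Its input consists of functions $f_1,\dots,f_k:[n]\to[n]$. The odd-indexed functions go to Alice and the even-indexed ones to Bob. Set $v_0=1$ and $v_j=f_j(v_{j-1})$. The task is to announce $v_k \bmod 2$. We write $\mathsf{PC}^{=}_{n,k}$ for the special case $f_1=f_3=\cdots$ and $f_2=f_4=\cdots$, which is the original formulation of the problem. Every lower bound for $\mathsf{PC}^{=}_{n,k}$ also holds for $\mathsf{PC}_{n,k}$.

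If Alice speaks first, the parties can send $v_1,\dots,v_k$ in $k$ rounds using $O(k\log n)$ bits. The problem becomes hard when one round is removed, or when Bob speaks first. In that case the randomized complexity of $\mathsf{PC}^{=}_{n,k}$ is $\widetilde\Theta(n/k+k)$ [NW93, Yeh20, MYZ25].

Much less is known about quantum protocols. Following [Kla00], a lower bound of $n/2^{O(k)}-O(k\log n)$ for $\mathsf{PC}^{=}_{n,k}$ was proved in [KNTZ07]. That bound allows prior entanglement, and its authors posed the improvement of the dependence on $k$ as an open problem. The bound $\Omega(n/k^4)$ was proved in [JRS02a], by an argument that appears not to cover prior entanglement (see the discussion in [KNTZ07]). To our knowledge, no quantum protocol for either problem was known to beat the classical ones.

### 1.1 Our Results

We begin with a lower bound that loses only one factor of $k$.

**Theorem 1.1** (Informal version of Theorem 4.1). *With fewer than $k$ rounds, $\mathsf{PC}_{n,k}$ requires $\Omega(n/k+k)$ qubits, even with prior entanglement.*

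One might expect this factor to be an artifact of the proof. Information about one layer is useful at only one step, and randomized protocols do need $\Omega(n)$ bits (Theorem 6.1). Our second result shows that quantum protocols really can gain the factor $k$, and not just for pointer chasing.

**Theorem 1.2** (Informal version of Theorem 5.1). *Any deterministic protocol with $k$ messages, each from an alphabet of size $n$, can be simulated in $k-2$ rounds with $O((n/k+k\log k)\log n)$ qubits and no prior entanglement.*

The two theorems determine the complexity of $\mathsf{PC}_{n,k}$.

**Theorem 1.3** (Informal version of Corollary 5.2). *For $4\le k\le n$, the $(k-1)$-round quantum communication complexity of $\mathsf{PC}_{n,k}$ is $\widetilde\Theta(n/k+k)$.*

For $k\le\sqrt{n/\log n}$, the upper and lower bounds differ by a factor $O(\log n)$. For $k\ge\sqrt n$, saving a round costs a quantum protocol only a polylogarithmic factor.

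Theorem 1.1 implies an $\Omega(n/k^2+k)$ lower bound for $\mathsf{PC}^{=}_{n,k}$ with prior entanglement (Corollary 4.2). This answers the question of [KNTZ07] and improves on [JRS02a]. We do not obtain a tight bound for this special case, where the best upper bound remains $\widetilde O(n/k+k)$. Nor do we determine the cost of saving many rounds.

The results carry over to streaming. For a natural order of the input, following $2p+1$ pointers in $p\le\sqrt n$ passes takes $\widetilde\Theta(n/p^2)$ qubits of space, but $\Omega(n/p)$ classical bits (Corollary 5.4).

### 1.2 Related Work

**Classical pointer chasing.** The protocol of [NW93] for $\mathsf{PC}^{=}_{n,k}$ reveals $O(n/k)$ random pointers and skips ahead when the path meets one of them. The same paper proved a randomized lower bound of $\Omega(n/k^2-k\log n)$. The extra factor of $k$ there comes from a square root in Pinsker's inequality, and [Yeh20] removed it using triangular discrimination. The additive term was improved in [MYZ25, FORR25]. For the version that outputs all of $v_k$, see [PRV01], and [JRS02b] for its quantum counterpart.

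**Round elimination.** When a pointer may depend on the entire path so far, the input is a tree of size about $n^k$. Lower bounds for this version follow from round elimination [MNSW98, KNTZ07, SV08]. Eliminating a message of length $\ell$ increases the error by a root of $\ell/n$. Theorem 1.2 shows that, for quantum protocols, terms of order roughly $\sqrt{\ell/n}$ can really accumulate over the rounds.

**Quantum information methods.** We use the average encoding theorem of [KNTZ07, JRS03] together with Uhlmann's theorem, as earlier work does. We charge information to messages as in the definition of quantum information cost [Tou15]. Related methods give round–communication tradeoffs for set disjointness [JRS03, BGKMT18, YZ26].

## 2 Technical Overview

Section 2.1 outlines the lower bound. Section 2.2 explains how a protocol can match it.

### 2.1 Quantum Lower Bound

Run the protocol on a uniform superposition of inputs, with Bob speaking first. We want to show that after $j-1$ messages, only the owner of $f_j$ has information about $v_j$. In [KNTZ07], the error in such a statement grows by a constant factor in each round. A tight bound needs a recurrence with no multiplicative loss.

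We express the statement by a projector $P$ that acts on the owner's side and has the property that $v_j$ is exactly uniform on every state in its range. Such a projector commutes with everything the other party does. So on the range of $P$, the pointer $v_j$ is independent of any measurement on the other side. Let $e_j$ be the distance from the actual state to this range.

For each fixed address $x$, Uhlmann's theorem gives a similar projector $Q_x$ for the entry $f_{j+1}(x)$. If $I_j$ bits of information about $f_{j+1}$ have been revealed, then $Q_x$ rejects with probability at most $I_j/n$ on average over $x$. Our next projector is $Q_{v_j}$. On the range of $P$, the address $v_j$ behaves like an independent uniform address, and so

$$e_{j+1}\le e_j+\sqrt{I_j/n}.$$

The quantities $I_j$ refer to different times, and a quantum protocol can return information that it has received. We therefore bound each $I_j$ by the total information about $f_{j+1}$ that ever arrives. For a protocol with $q$ qubits this gives $\sum_j I_j\le 2q$, and hence $e_k\le\sqrt{2kq/n}$.

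### 2.2 Quantum Protocol

Consider first a classical strategy. In each round, the sender reveals each entry of her next function with probability $\delta$. The parties get ahead of schedule with probability about $k\delta$. This forces $\delta\approx 1/k$, so about $n$ entries are sent in total.

We reveal the entries in superposition. For each address $x$, the sender transmits a slot in the state

$$\cos\theta\,|\bot\rangle+\sin\theta\,|h(x)\rangle,$$

where $h$ is her next function. The ordinary protocol runs alongside. It tells the receiver the true address $v$, so he knows which slot to keep.

Suppose the sender already holds $\cos\varphi\,|\bot\rangle+\sin\varphi\,|v\rangle$ from the previous round. She can absorb this state into her message without knowing $v$. The angle of slot $v$ then becomes $\varphi+\theta$, and the other slots stay unentangled with it. Thus angles add from round to round, as they do in Grover's algorithm [Gro96]. Taking $\theta\approx 1/k$ suffices. Each message then has about $n/k^2$ occupied slots and can be compressed.

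## 3 Preliminaries

**Notation.** Let $[n]=\{1,\dots,n\}$, and let $f_{<j}$ stand for $(f_1,\dots,f_{j-1})$. We take $\log$ to base $2$. The symbols $\widetilde O$ and $\widetilde\Theta$ hide polylogarithmic factors. All Hilbert spaces are finite-dimensional, and all projectors are orthogonal.

**Information theory.** We write $I(X:Y\mid Z)$ for conditional quantum mutual information. The fidelity of two states is $\mathrm F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. The standard facts that we need are stated in Appendix A.

**Communication complexity.** A round is one message. Senders alternate, and message lengths are fixed in advance. The last message ends with the output bit, which both parties therefore know. Each party acts by unitaries on its workspace, controlled by its input, and measurements can be deferred. We write $\mathbf Q^{(r)}(\cdot)$ for the least number of qubits used by a protocol with at most $r$ rounds and error at most $1/3$. Either party may start, and prior entanglement is allowed.

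Call a protocol for $\mathsf{PC}_{n,k}$ *late* if it has $k$ rounds and Bob starts. In a late protocol, message $j$ is received by the owner of $f_j$. Any protocol with fewer than $k$ rounds can be made late by adding empty messages and repeating the output in message $k$. This adds at most one bit, so it suffices to prove lower bounds for late protocols.

**Fact 3.1** ([CDNT98]). *Computing the inner product modulo $2$ of two $\ell$-bit strings with error $1/3$ requires $\Omega(\ell)$ qubits, with prior entanglement and any number of rounds.*

## 4 Quantum Lower Bound for Pointer Chasing

The goal of this section is the following theorem.

**Theorem 4.1.** *Let $n\ge4$ and $k\ge2$. Every late protocol for $\mathsf{PC}_{n,k}$ with error at most $1/3$ communicates $\Omega(n/k+k)$ qubits, even with prior entanglement. More precisely, if $n$ is even, a late protocol with $q$ qubits succeeds on uniformly random inputs with probability at most*

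$$\frac12+\sqrt{\frac{2kq}{n}}.$$

Placing the layers side by side gives the bound for two functions.

**Corollary 4.2.** *For $2\le k\le n/4-1$, every late protocol for $\mathsf{PC}^{=}_{n,k}$ with error at most $1/3$ communicates $\Omega(n/k^2+k)$ qubits, even with prior entanglement.*

*Proof.* Let $w=2\lfloor n/(2k+2)\rfloor\ge4$. Given an instance of $\mathsf{PC}_{w,k}$, the owner of $f_j$ maps $(j-1)w+x$ to $jw+f_j(x)$ for each $x\in[w]$. All remaining values are set to $1$. This defines one function on $[n]$ for each party. The $k$-th pointer of the new instance is $kw+v_k$, which has the same parity as $v_k$. Now apply Theorem 4.1 with $w=\Theta(n/k)$. ∎

We turn to Theorem 4.1. Fix an even $n$ and a late protocol with $q$ qubits. Store each $f_j$ in a register $F_j$, made up of subregisters $F_j(x)$ for $x\in[n]$. Start all these registers in uniform superposition. Let $\Psi_t$ be the global pure state after $t$ messages.

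Give each party an idle ancilla in the state $|0\rangle$, whose dimension is at least that of the entire original system. The ancillas provide room for purifications and do not change the rank of any reduced state.

For $j\in[k]$, define two collections of registers belonging to the owner of $f_j$:

- $S_j$ consists of $F_j,F_{j+2},\dots$ and that party's workspace after $j-1$ messages;
- $R_j$ consists of $S_j$ and message $j$.

After $j<k$ messages, the whole system is partitioned into $F_{<j}$, $R_j$, and $S_{j+1}$.

We say that a projector $P$ *flattens* a register $U$ with basis $[n]$ if

$$P\,|u\rangle\langle u|_U\,P=\frac1n P\qquad\text{for every }u\in[n].$$

A *level-$j$ test* is a projector of the form

$$P=\sum_g |g\rangle\langle g|_{F_{<j}}\otimes P^g,$$

where each $P^g$ is a projector on $S_j$ that flattens $F_j(v_{j-1})$. Here $g$ ranges over the values of $f_{<j}$, and so it determines $v_{j-1}$. Define

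$$e_j=\inf\big\{\|(1-P)\Psi_{j-1}\| : P\text{ is a level-}j\text{ test}\big\}.$$

For $j\in[k-1]$, also define

$$I_j=I(F_{j+1}:R_j\mid F_{<j}).$$

This is evaluated on $\Psi_j$ after measuring $F_{<j}$ and $F_{j+1}$. The input registers inside $R_j$ are not measured.

The theorem follows from two lemmas, proved in Sections 4.1 and 4.2.

**Lemma 4.3.** *For every $j\in[k-1]$, we have $e_{j+1}\le e_j+\sqrt{I_j/n}$.*

**Lemma 4.4.** *We have $\sum_{j\in[k-1]}I_j\le 2q$.*

*Proof of Theorem 4.1.* The projector onto the uniform superposition in $F_1(v_0)$ is a level-$1$ test that fixes $\Psi_0$. Hence $e_1=0$. The two lemmas and the Cauchy–Schwarz inequality give

$$e_k\le\sum_{j\in[k-1]}\sqrt{I_j/n}\le\sqrt{2kq/n}.$$

Let $Z=(-1)^{v_k}$, viewed as a diagonal operator on the input registers. The output is produced by the party who does not own $f_k$. It is described by a $\pm1$-valued observable $O$ on that party's workspace after $k-1$ messages, controlled by $F_{<k}$. The success probability is $\frac12+\frac12\langle\Psi|OZ|\Psi\rangle$, where $\Psi=\Psi_{k-1}$.

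Let $P$ be any level-$k$ test. Since $n$ is even, flattening gives $PZP=0$. Since $O$ commutes with $P$, we also have $POZP=0$. Therefore

$$\langle\Psi|OZ|\Psi\rangle=\langle\Psi|(1-P)OZ|\Psi\rangle+\langle\Psi|POZ(1-P)|\Psi\rangle\le2\|(1-P)\Psi\|.$$

So the success probability is at most $\frac12+e_k$, as claimed. Error at most $1/3$ then forces $q\ge n/(72k)$. For odd $n$, restrict the instance to $[n-1]$.

It remains to prove $q=\Omega(k)$. Identify $(s,b)\in\{0,1\}^2$ with the vertex $1+s+2b$, so that $v_0=(0,0)$. Suppose Alice and Bob hold $x,y\in\{0,1\}^{\lfloor k/2\rfloor}$. They set

$$f_{2i-1}(s,b)=(s,x_i),\qquad f_{2i}(s,b)=(s\oplus by_i,\,0).$$

If $k$ is odd, $f_k$ is the identity. The parity of $v_k$ determines the inner product of $x$ and $y$, so Fact 3.1 applies. ∎

### 4.1 Proof of Lemma 4.3

We first turn a bound on information into a flattening projector.

**Lemma 4.5.** *Let $\Phi=n^{-1/2}\sum_{u\in[n]}|u\rangle_U|\phi_u\rangle_{SR}$, where the $\phi_u$ are unit vectors. Assume that $\dim S$ is at least the rank of the reduced state of $\Phi$ on $R$. Then some projector $Q$ on $US$ flattens $U$ and satisfies*

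$$\|(1-Q)\Phi\|^2\le I(U:R),$$

*where the information is evaluated after measuring $U$.*

*Proof.* Let $\rho_u$ be the reduced state of $\phi_u$ on $R$, and let $\rho=\mathbb E_u\rho_u$. Choose a purification $\phi$ of $\rho$ on $SR$. By Fact A.2, there are unitaries $W_u$ on $S$ with $\langle\phi|W_u|\phi_u\rangle=\mathrm F(\rho_u,\rho)$. Let $|+\rangle$ be the uniform superposition on $U$, and put

$$W=\sum_u|u\rangle\langle u|\otimes W_u,\qquad Q=W^\dagger\big(|+\rangle\langle+|\otimes1\big)W.$$

Because $W$ commutes with each $|u\rangle\langle u|$, the projector $Q$ flattens $U$. By Fact A.3,

$$\|Q\Phi\|=\big\|\mathbb E_uW_u\phi_u\big\|\ge\mathbb E_u\,\mathrm F(\rho_u,\rho)\ge1-\tfrac12I(U:R).$$

Hence $\|(1-Q)\Phi\|^2=1-\|Q\Phi\|^2\le2(1-\|Q\Phi\|)\le I(U:R)$. ∎

The next lemma says that a flattened register can serve as a random address for the other party.

**Lemma 4.6.** *Let $P$ be a projector on $R$ that flattens a subregister $V$ of $R$. Let $Q_1,\dots,Q_n$ be projectors on a disjoint system $S$, and set $Q=\sum_x|x\rangle\langle x|_V\otimes Q_x$. Then every vector $\Phi$ on $RS$ satisfies*

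$$\|(1-Q)P\Phi\|^2\le\frac1n\sum_{x\in[n]}\|(1-Q_x)\Phi\|^2.$$

*Proof.* Each $Q_x$ commutes with $P$, so

$$P(1-Q)P=\sum_x\big(P|x\rangle\langle x|_VP\big)\otimes(1-Q_x)=\frac1n\sum_xP\otimes(1-Q_x)\preceq\frac1n\sum_x1\otimes(1-Q_x).$$

Take the expectation of both sides in $\Phi$. ∎

*Proof of Lemma 4.3.* Fix a level-$j$ test $P$. The unitary that produces message $j$ is applied by the party who does not own $f_j$. The only registers it shares with $P$ lie in $F_{<j}$, and both operators use those registers only as controls. So the two operators commute, and

$$\|(1-P)\Psi_j\|=\|(1-P)\Psi_{j-1}\|.\tag{1}$$

Let $\Psi_j^g$ be the pure state on $R_jS_{j+1}$ obtained from $\Psi_j$ by conditioning on $F_{<j}=g$. For each $x\in[n]$, apply Lemma 4.5 to this state with $U=F_{j+1}(x)$ and $R=R_j$. The idle ancilla ensures the dimension condition. We obtain projectors $Q_x^g$ on $S_{j+1}$ that flatten $F_{j+1}(x)$. Conditioned on $g$, the entries of $f_{j+1}$ are independent. Fact A.1(d) therefore gives

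$$\mathbb E_g\sum_x\|(1-Q_x^g)\Psi_j^g\|^2\le\sum_xI(F_{j+1}(x):R_j\mid F_{<j})\le I_j.\tag{2}$$

Define

$$P'=\sum_g|g\rangle\langle g|_{F_{<j}}\otimes\sum_x|x\rangle\langle x|_{F_j(v_{j-1})}\otimes Q_x^g.$$

For a fixed value $(g,f_j)$ of $F_{\le j}$, this operator acts as $Q^g_{v_j}$, which flattens $F_{j+1}(v_j)$. Thus $P'$ is a level-$(j+1)$ test.

For each $g$, apply Lemma 4.6 to $P^g$ and $Q^g_1,\dots,Q^g_n$, with $V=F_j(v_{j-1})$. Averaging over $g$ and using (2), we get $\|(1-P')P\Psi_j\|^2\le I_j/n$. Together with (1), this yields

$$e_{j+1}\le\|(1-P')(1-P)\Psi_j\|+\|(1-P')P\Psi_j\|\le\|(1-P)\Psi_{j-1}\|+\sqrt{I_j/n}.$$

Taking the infimum over $P$ proves the lemma. ∎

### 4.2 Proof of Lemma 4.4

*Proof of Lemma 4.4.* We bound the terms in which Alice owns $f_{j+1}$ by twice the number of qubits that she sends. The same argument applies to Bob, and the lemma follows by adding the two bounds.

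Measure all of Alice's input registers, which commutes with the protocol. Call the outcomes $X_1,X_2,\dots$, in the order of the layers. Let $B_t$ denote all of Bob's registers after $t$ messages, including his unmeasured inputs. Set

$$J_i(t)=I(X_i:B_t\mid X_{<i}).$$

Initially $J_i(0)=0$. When Bob sends a message, no $J_i$ increases, by data processing. When Alice sends message $M_t$, we have $B_t=B_{t-1}M_t$, and her unitary does not change the joint state of $X$ and $B_{t-1}$. Hence

$$J_i(t)-J_i(t-1)=I(X_i:M_t\mid B_{t-1}X_{<i})\ge0.$$

By the chain rule, these increments sum over $i$ to $I(X:M_t\mid B_{t-1})$. This is at most $2|M_t|$, where $|M_t|$ is the number of qubits in the message. Consequently,

$$\sum_i\max_tJ_i(t)\le2\sum_{t:\ \text{Alice sends }M_t}|M_t|.\tag{3}$$

Now suppose $f_{j+1}=X_i$. The functions $f_{<j}$ consist of $X_{<i}$ and some of Bob's functions, which we call $Y$. Measuring the registers that hold $Y$ is a channel from $B_j$ to $YR_j$. Therefore

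$$I_j=I(X_i:R_j\mid X_{<i}Y)\le I(X_i:YR_j\mid X_{<i})\le J_i(j).$$

Distinct values of $j$ correspond to distinct values of $i$, so (3) gives the required bound. ∎

## 5 Quantum Protocol with Fewer Rounds

We now give the simulation that matches Theorem 4.1.

**Theorem 5.1.** *Let $n\ge2$ and $k\ge4$. Suppose a function is computed by a deterministic protocol with $k$ messages, each an element of $[n]$, whose last message determines the output. Then it is computed with error at most $1/3$ by a quantum protocol with $k-2$ rounds, the same first speaker, no prior entanglement, and*

$$O\big((n/k+k\log k)\log n\big)$$

*qubits of communication.*

Applying this to the protocol that sends $v_1,\dots,v_k$, and combining it with Theorem 4.1, gives the following.

**Corollary 5.2.** *For $4\le k\le n$,*

$$\Omega(n/k+k)\le\mathbf Q^{(k-1)}(\mathsf{PC}_{n,k})\le\mathbf Q^{(k-2)}(\mathsf{PC}_{n,k})\le O\big((n/k+k\log k)\log n\big).$$

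A *slot* is a register with basis $[n]\cup\{\bot\}$. It is *occupied* if its value is not $\bot$. For an angle $\varphi$ and $u\in[n]$, write

$$|\varphi,u\rangle=\cos\varphi\,|\bot\rangle+\sin\varphi\,|u\rangle.$$

The protocol rests on the following isometry.

**Lemma 5.3.** *For every angle $\theta$ and every $h:[n]\to[n]$, there is an isometry $V_h$ from one slot to $n$ slots such that, for all $\varphi$ and all $v\in[n]$,*

$$V_h|\varphi,v\rangle=|\varphi+\theta,h(v)\rangle_v\otimes\bigotimes_{x\ne v}|\theta,h(x)\rangle_x.$$

*Proof.* Define

$$V_h|\bot\rangle=\bigotimes_x|\theta,h(x)\rangle_x,\qquad V_h|v\rangle=|\theta+\tfrac\pi2,h(v)\rangle_v\otimes\bigotimes_{x\ne v}|\theta,h(x)\rangle_x.$$

These $n+1$ vectors are orthonormal, because $|\theta+\frac\pi2,u\rangle$ is orthogonal to $|\theta,u\rangle$. The stated formula follows by linearity from

$$\cos\varphi\,|\theta,u\rangle+\sin\varphi\,|\theta+\tfrac\pi2,u\rangle=|\varphi+\theta,u\rangle.\qquad∎$$

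*Proof of Theorem 5.1.* Fix an input, and let $m_1,\dots,m_k$ be the deterministic transcript. Extend the next-message functions arbitrarily so that they are defined on every sequence of previous messages. Set $T=k-3$ and $\theta=\pi/(2T)$.

We first describe an exact protocol with long messages. It maintains the following invariant: before round $t$, the sender knows $m_1,\dots,m_t$ and holds a slot in the pure state $|(t-1)\theta,m_{t+1}\rangle$. For $t=1$ this state is $|\bot\rangle$, which she can prepare. Round $t\in[T]$ has three steps.

1. For each $x\in[n]$, the sender computes the message $h(x)$ that she would send in round $t+2$ of the deterministic protocol, after the transcript $m_1,\dots,m_t,x$.
2. She applies $V_h$ to her slot, and sends the resulting $n$ slots together with $m_t$.
3. The receiver computes $m_{t+1}$, keeps the slot with that index, and sets the other slots aside.

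Since $h(m_{t+1})=m_{t+2}$, Lemma 5.3 shows that the kept slot is in the state $|t\theta,m_{t+2}\rangle$, unentangled with the others. So the invariant is preserved.

After round $T$, the kept slot is $|\frac\pi2,m_{T+2}\rangle=|m_{T+2}\rangle$. The receiver measures it and now knows $m_1,\dots,m_{T+2}$. The next message $m_{T+3}=m_k$ is his own. He computes it and announces the output in round $T+1=k-2$.

To compress the messages, let

$$b=\big\lceil6n\sin^2\theta+2\log(10T)\big\rceil=O(n/k^2+\log k).$$

Let $\Pi$ project onto the states of $n$ slots in which at most $b$ slots are occupied. Its rank is at most $(n^2+1)^b$. Before transmitting, the sender measures $\{\Pi,1-\Pi\}$. On outcome $\Pi$ she encodes the slots isometrically in $O(b\log n)$ qubits, which the receiver decodes. On the other outcome she sends an arbitrary message of the same length.

In the exact protocol, the number of occupied slots in a message is at most one plus a binomial variable with mean at most $n\sin^2\theta$. A binomial variable $X$ satisfies $\Pr(X\ge b)\le2^{-b}$ whenever $b\ge6\,\mathbb EX$ [MU05, Theorem 4.4]. Thus, in each round, applying $\Pi$ changes the state of the exact protocol by at most $2^{-b/2}\le1/(10T)$ in norm.

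Consider the unnormalized state of the compressed protocol on the event that all $T$ measurements give outcome $\Pi$. By the triangle inequality, it is within distance $1/10$ of the state of the exact protocol. The output is therefore correct with probability at least $(9/10)^2>2/3$. The total communication is $O(kb\log n)$, as required. ∎

### 5.1 Streaming Algorithms

Let $k=2p+1$. Consider the stream that lists the triples $(j,x,f_j(x))$ for $j=1,3,\dots,k$ and then for $j=2,4,\dots,k-1$, with $x$ increasing within each layer. Following the pointers directly takes $p+1$ passes. A quantum streaming algorithm processes each item by applying to its memory a channel that depends on the item and on the pass number.

**Corollary 5.4.** *Let $2\le p\le\sqrt n$. Computing $\mathsf{PC}_{n,2p+1}$ from this stream in $p$ passes with error $1/3$ requires $\Omega(n/p^2)$ qubits of memory, and $O((n/p^2+\log p)\log n)$ qubits suffice. Randomized algorithms require $\Omega(n/p)$ bits.*

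*Proof.* Alice and Bob can simulate an algorithm with memory size $s$ by exchanging the memory after each half of a pass. Including the announcement of the output, this takes $2p=k-1$ rounds and $O(ps)$ communication. The lower bounds follow from Theorems 4.1 and 6.1.

For the upper bound, the $t$-th half-pass acts as the sender of round $t$ in the proof of Theorem 5.1, with $h=f_{t+2}$. While reading $f_t$, it finds $v_t$. It then keeps the slot with that index (for $t=1$ it prepares $|\bot\rangle$), applies the isometry of Lemma 5.3 for the constant function $1$, and compresses. These steps together form one channel on $O(b\log n)$ qubits.

When the item $(t+2,x,f_{t+2}(x))$ arrives, the algorithm exchanges $|1\rangle$ and $|f_{t+2}(x)\rangle$ in slot $x$. These exchanges commute with $\Pi$, so they act within the compressed register and produce the required message. Half-pass $k-2=2p-1$ obtains $v_{k-1}$ from the kept slot and then reads $f_k(v_{k-1})$. ∎

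At $p=\lfloor\sqrt n\rfloor$, this is $O(\log^2n)$ qubits against $\Omega(\sqrt n)$ bits. Exponential savings in space were previously known for other problems; see for example [LeG09].

## 6 Randomized Lower Bound for Pointer Chasing

Finally, we verify that classical protocols cannot gain the factor $k$. The proof adapts the round-by-round argument of [NW93, Yeh20] to independent layers.

**Theorem 6.1.** *For $n,k\ge2$, every late public-coin protocol for $\mathsf{PC}_{n,k}$ with error at most $1/3$ communicates $\Omega(n)$ bits.*

Put $\gamma=9/8$. For a distribution $\mu$ on $[n]$, define its *excess* by

$$\mathrm{ex}(\mu)=\sum_x\max\{\mu(x)-\gamma/n,\,0\}\in[0,1].$$

**Lemma 6.2.** *For every distribution $\mu$ on $[n]$ and every $h:[n]\to[0,1]$,*

$$\mathbb E_{x\sim\mu}h(x)\le\mathrm{ex}(\mu)+\frac\gamma n\sum_xh(x),\qquad\mathrm{ex}(\mu)\le\frac{\log n-H(\mu)}{\log\gamma},$$

*where $H$ is Shannon entropy.*

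*Proof.* The first inequality holds term by term. For the second, the function $r\ln r-r+1$ is nonnegative and convex, with derivative $\ln\gamma$ at $r=\gamma$. It is therefore at least $(\ln\gamma)\max\{r-\gamma,0\}$. Substitute $r=n\mu(x)$ and average over $x$. ∎

*Proof of Theorem 6.1.* We may assume that $n$ is even. Draw the inputs uniformly, and fix the coins so that the success probability is at least $2/3$. Let $M$ be the transcript, of length $q$. Let $d_j$ be the expected excess of the law of $v_j$ given $(f_{<j},M_{<j})$. Then $d_1=0$.

Fix $j<k$ and write $\Gamma=(f_{<j},M_{\le j})$. Given $f_{<j}$ and any prefix of the transcript, the two parties' remaining inputs are independent. Message $j$ comes from the party who does not own $f_j$, so conditioning on it leaves the law of $v_j$ unchanged. Moreover, $f_j$ and $f_{j+1}$ are independent given $\Gamma$.

Let $h_\Gamma(x)$ be the excess of the law of $f_{j+1}(x)$ given $\Gamma$. By the preceding paragraph, $d_{j+1}=\mathbb E\,h_\Gamma(v_j)$. Since $\gamma/\log\gamma<7$, Lemma 6.2 gives

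$$d_{j+1}\le d_j+\frac7n\sum_xI(f_{j+1}(x):\Gamma)\le d_j+\frac7nI(f_{j+1}:M\mid f_{\le j}).$$

The last step uses the independence of all input entries. Summing over $j$ and applying the chain rule, we obtain $d_k\le7q/n$.

The output is determined by $(f_{<k},M_{<k})$. Apply the first inequality of Lemma 6.2 to the indicator of the vertices whose parity equals the output. This shows that $2/3\le9/16+7q/n$, and so $q=\Omega(n)$. ∎

## References

- [BGKMT18] M. Braverman, A. Garg, Y. K. Ko, J. Mao, D. Touchette. Near-optimal bounds on the bounded-round quantum communication complexity of disjointness. *SIAM J. Comput.*, 2018.
- [CDNT98] R. Cleve, W. van Dam, M. Nielsen, A. Tapp. Quantum entanglement and the communication complexity of the inner product function. *QCQC*, 1998.
- [FORR25] O. Fischer, R. Oshman, A. Rosén, T. Roth. Pointer chasing with unlimited interaction. arXiv:2508.19158.
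- [GO16] V. Guruswami, K. Onak. Superlinear lower bounds for multipass graph processing. *Algorithmica*, 2016.
- [Gro96] L. Grover. A fast quantum mechanical algorithm for database search. *STOC*, 1996.
- [JRS02a] R. Jain, J. Radhakrishnan, P. Sen. The quantum communication complexity of the pointer chasing problem: the bit version. *FSTTCS*, 2002.
- [JRS02b] R. Jain, J. Radhakrishnan, P. Sen. Privacy and interaction in quantum communication complexity and a theorem about the relative entropy of quantum states. *FOCS*, 2002.
- [JRS03] R. Jain, J. Radhakrishnan, P. Sen. A lower bound for the bounded round quantum communication complexity of set disjointness. *FOCS*, 2003.
- [Kla00] H. Klauck. On rounds in quantum communication. arXiv:quant-ph/0004100.
- [KNTZ07] H. Klauck, A. Nayak, A. Ta-Shma, D. Zuckerman. Interaction in quantum communication. *IEEE Trans. Inf. Theory*, 2007. Preliminary version in *STOC*, 2001.
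- [LeG09] F. Le Gall. Exponential separation of quantum and classical online space complexity. *Theory Comput. Syst.*, 2009.
- [MNSW98] P. B. Miltersen, N. Nisan, S. Safra, A. Wigderson. On data structures and asymmetric communication complexity. *J. Comput. Syst. Sci.*, 1998.
- [MU05] M. Mitzenmacher, E. Upfal. *Probability and Computing*. Cambridge University Press, 2005.
- [MYZ25] X. Mao, G. Yang, J. Zhang. Gadgetless lifting beats round elimination: improved lower bounds for pointer chasing. *ITCS*, 2025.
- [NW93] N. Nisan, A. Wigderson. Rounds in communication complexity revisited. *SIAM J. Comput.*, 1993.
- [PRV01] S. Ponzio, J. Radhakrishnan, S. Venkatesh. The communication complexity of pointer chasing. *J. Comput. Syst. Sci.*, 2001.
- [PS84] C. Papadimitriou, M. Sipser. Communication complexity. *J. Comput. Syst. Sci.*, 1984.
- [SV08] P. Sen, S. Venkatesh. Lower bounds for predecessor searching in the cell probe model. *J. Comput. Syst. Sci.*, 2008.
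- [Tou15] D. Touchette. Quantum information complexity. *STOC*, 2015.
- [Wat18] J. Watrous. *The Theory of Quantum Information*. Cambridge University Press, 2018.
- [Yeh20] A. Yehudayoff. Pointer chasing via triangular discrimination. *Combin. Probab. Comput.*, 2020.
- [YZ26] P. Yao, Y. Zhou. Information potential: a variational approach to quantum information complexity. arXiv:2609.39328.

## A Basic Tools from Quantum Information Theory

The first two facts are standard; see [Wat18].

**Fact A.1.** *Quantum mutual information has the following properties.*

- *(a) Chain rule: $I(XY:R\mid Z)=I(X:R\mid Z)+I(Y:R\mid XZ)$.*
- *(b) Data processing: applying a channel to $R$ does not increase $I(X:R\mid Z)$.*
- *(c) If $M$ consists of $\ell$ qubits, then $0\le I(X:M\mid Z)\le2\ell$.*
- *(d) If $X_1,\dots,X_n$ are independent classical variables, then $\sum_iI(X_i:R)\le I(X_1\cdots X_n:R)$.*

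**Fact A.2** (Uhlmann's theorem). *Let $\phi$ and $\psi$ be pure states on $SR$ whose reduced states on $R$ are $\rho$ and $\sigma$. Then some unitary $W$ on $S$ satisfies $\langle\phi|W|\psi\rangle=\mathrm F(\rho,\sigma)$.*

**Fact A.3** (Average encoding theorem [KNTZ07, JRS03]). *Let $U$ be classical, and let $R$ be in the state $\rho_u$ when $U=u$. With $\rho=\mathbb E_u\rho_u$,*

$$\mathbb E_u\big[1-\mathrm F(\rho_u,\rho)\big]\le\frac{\ln2}{2}\,I(U:R).$$
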